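\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}

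\title{On inverting Hamiltonian reduction for Poisson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction.}

Suppose that a linear algebraic group $G$ over a field of
characteristic $0$ acts freely on a Poisson scheme $Y$, with a moment
map $\mu$. Hamiltonian reduction then produces a Poisson scheme
$X=\mu^{-1}(0)/G$ and a principal bundle $P=\mu^{-1}(0)$ over it. Which
pairs $\langle X,P\rangle$ arise in this way, if $Y$ is allowed to be
just a formal neighborhood of $P$? For symplectic $C^\infty$ manifolds
all of them do, by the minimal coupling of Sternberg and Weinstein
\cite{S,W}. Their construction needs a connection, which algebraic
bundles rarely have. Kaledin \cite{Ka} studied the algebraic question
for $G=\gm$, when $P$ is a line bundle $L$. He called $Y$ a {\em formal
moment system}, and proved that it exists if $H^2(X,\calo_X)=0$ and is
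unique if also $H^1(X,\calo_X)=0$. For ample $L$, this replaces the
missing Poisson structure on the homogeneous coordinate ring of $X$. He
left open whether anything similar holds for other reductive groups.

In this note we replace the vanishing assumption by a necessary and
sufficient condition, and we answer the question about other groups.
Contracting $c_1(L)^2$ with the Poisson bivector gives a class
$\{L,L\}\in H^2(X,\calo_X)$, which is the first of infinitely many
obstructions. Our main result is that on a projective variety with
rational singularities, all the others vanish: {\em a moment system
exists if and only if $\{L,L\}=0$}. No positivity is required of $L$.
The same holds for any split torus, and for every projective scheme on
which $H^2(X,\calo_X)$ injects into the cohomology of a resolution. For
an arbitrary group $G$ and an arbitrary $X$, we prove Kaledin's theorem
with $\calo_X$ replaced by the symmetric powers of the adjoint bundle.

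It would be natural to hope that the first obstruction is always the
only one. This is false, in two ways. For each connected group which
is not nilpotent, and so for each connected reductive group other than
a torus, there is a bundle on a smooth projective rational variety
whose first obstruction vanishes and which has no moment system. In
particular, Kaledin's theorem does not hold verbatim for any such
group. For $G=\gm$, the criterion fails on a normal projective
threefold. We do not know whether it survives for Du Bois
singularities, or for ample bundles on all normal varieties.

Apart from \cite{Ka}, the closest earlier result is the theorem of Goto
and Hitchin \cite{Go,H} that a compact K\"ahler Poisson manifold can be
deformed in the direction of any $(1,1)$-class; see also \cite{FM,Gu},
and \cite{N} for singular symplectic varieties. That theorem deforms
$X$ but not $L$. The form representing $\{L,L\}$ occurs in Hitchin's
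proof, but only its differential matters there. We use a \v{C}ech
version of his argument (Lemma~\ref{lift}). The new point is a
polynomial relation satisfied by the period of such a deformation
(Proposition~\ref{relation}), which forces the obstruction map to be
quadratic. It generalizes the period quadric of a K3 surface, and is
close in spirit to the Hodge theory of Poisson manifolds in \cite{LP}.
Contractions of the bivector with $2$-forms and with powers of a
K\"ahler class were used, for another purpose, in \cite{DPPT}.

\section{Statements and definitions.}

All schemes are separated and defined over a field $k$ of
characteristic $0$. On a Poisson scheme $X$ we write $H_h=\{h,-\}$, and
we denote by $\pi:\Omega^2_X\to\calo_X$ the map
$da\wedge db\mapsto\{a,b\}$. Let $G$ be a linear algebraic group with
Lie algebra $\g$, and let $S$ be the formal neighborhood of $0$ in
$\g^*$. Principal $G$-bundles carry a right action and are locally
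trivial in the \'etale topology. The adjoint bundle of $P$ is denoted
by $\g_P$.

\begin{defn}\label{ms}
Let $P$ be a principal $G$-bundle on a Poisson scheme $X$. A {\em
formal moment system} extending $\langle X,P\rangle$ is a principal
$G$-bundle $\Y\to\X$ over a formal scheme, together with a continuous
$G$-invariant Poisson bracket on $\Y$, a flat adic equivariant map
$\mu:\Y\to S$, and an equivariant identification $\mu^{-1}(0)=P$, such
that
\begin{enumerate}
\item[(i)] every $\xi\in\g$ acts on $\calo_\Y$ as $H_{\mu^*\xi}$, and
\item[(ii)] the restriction $\calo_\X\to\calo_X$ is a Poisson map.
\end{enumerate}
Isomorphisms of moment systems preserve all these data. In particular,
they are the identity on $P$.
\end{defn}

For $G=\gm$, let $t$ be the coordinate on $S$ and let $\LL$ be the
sheaf of functions of weight $1$ on $\Y$. Then a moment system is the
same as a flat Poisson deformation $\X$ of $X$ over $k[[t]]$, with a
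line bundle $\LL$ which is a Poisson module and satisfies $\{t,s\}=s$
for all $s\in\LL$. This is \cite[Definition 1.3]{Ka}. So for $G=\gm$,
the following statement reduces to \cite[Theorem 1.4]{Ka}.

\begin{theorem}\label{groups}
Let $P$ be a principal $G$-bundle on a Poisson scheme $X$.
\begin{enumerate}
\item[(i)] If $H^2(X,\Sym^m\g_P)=0$ for all $m\geq2$, then
$\langle X,P\rangle$ extends to a formal moment system.
\item[(ii)] If $H^1(X,\Sym^m\g_P)=0$ for all $m\geq2$, then any two
such systems are isomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}\label{nilp}
If $G$ is connected and nilpotent, then $\Sym^m\g_P$ is an iterated
extension of copies of $\calo_X$, and Kaledin's assumptions suffice.
For a reductive example, let $X$ be a smooth projective surface with a
non-zero bracket and with $H^2(X,\calo_X)=0$, so that $K_X$ has
negative degree. If $\g_P$ is slope semistable of degree $0$, then so
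is $\Sym^m\g_P$, and (i) applies by Serre duality.
\end{remark}

The proof produces successive obstructions in $H^2(X,\Sym^m\g_P)$. The
first of them depends on no choices, and we denote it by
$o(P)\in H^2(X,\Sym^2\g_P)$. For line bundles $L$, $L'$ with transition
functions $g_{ij}$, $g'_{ij}$, put
$$
\{L,L'\}=\bigl[\{\log g_{ij},\log g'_{jk}\}\bigr]\in H^2(X,\calo_X).
$$
This is the image under $\pi$ of the product of the two Chern classes
in $H^1(X,\Omega^1_X)$, so it is symmetric and bilinear. If $G=\gm^r$,
if $t_1,\dots,t_r$ is the standard basis of $\g$, and if $P$ corresponds
to line bundles $L_1,\dots,L_r$, then we will see that
\begin{equation}\label{first}
o(P)=\frac12\sum_{a,b}\{L_a,L_b\}\,t_at_b.
\end{equation}

By a {\em resolution} $f:\wt X\to X$ of a projective scheme we mean a
disjoint union of smooth projective resolutions of the irreducible
components of $X_{\rm red}$. Say that $X$ is {\em admissible} if
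$$
f^*:H^2(X,\calo_X)\to H^2(\wt X,\calo_{\wt X})
$$
is injective. Smooth projective varieties are admissible. So are
projective varieties with rational singularities and, trivially, all
projective schemes with $H^2(X,\calo_X)=0$. Here is the main result.

\begin{theorem}\label{main}
Let $X$ be an admissible projective Poisson scheme, and let $P$ be the
principal $\gm^r$-bundle given by line bundles $L_1,\dots,L_r$, where
$r\geq1$.
\begin{enumerate}
\item[(i)] The pair $\langle X,P\rangle$ extends to a formal moment
system if and only if $\{L_a,L_b\}=0$ for all $a$, $b$.
\item[(ii)] When it exists, this system is unique up to isomorphism if
and only if $H^1(X,\calo_X)=0$.
\end{enumerate}
\end{theorem}

Neither the restriction on the group nor the restriction on the
singularities can be dropped.

\begin{theorem}\label{counter}
Let $k=\C$.
\begin{enumerate}
\item[(i)] Let $G$ be connected and not nilpotent. There are a smooth
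projective rational Poisson variety $X$ and a principal $G$-bundle $P$
on $X$ such that $o(P)=0$, but $\langle X,P\rangle$ has no formal moment
system.
\item[(ii)] There are a normal projective Poisson threefold $X$ and a
line bundle $L$ on $X$ such that $\{L,L\}=0$, but $\langle X,L\rangle$
has no formal moment system.
\end{enumerate}
\end{theorem}

In (i) we have $H^i(X,\calo_X)=0$ for all $i>0$. Together with
Remark~\ref{nilp}, this shows that the connected complex groups for
which \cite[Theorem 1.4]{Ka} holds verbatim are exactly the nilpotent
ones.

\subsection{The ample case and the symplectic case.}

Let $X$ be a projective Poisson scheme and let $Z$ be a component of
$\wt X$. In characteristic $0$, minimal primes are stable under
derivations, so the corresponding component of $X_{\rm red}$ is Poisson.
Its normalization $Z'$ is Poisson as well, by \cite{Ka2}. The map
$Z\to Z'$ is an isomorphism over the complement of a subset of
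codimension at least $2$. Hence for $\alpha\in H^0(Z,\Omega^2_Z)$, the
rational function $\pi(\alpha)$ is regular on $Z'$, and therefore {\em
constant}.

\begin{prop}\label{ample}
For an ample line bundle $L$ on an admissible projective Poisson scheme
$X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\langle X,L\rangle$ extends to a formal moment system;
\item[(ii)] $\pi(\alpha)=0$ for all
$\alpha\in H^0(\wt X,\Omega^2_{\wt X})$;
\item[(iii)] $\langle X,P\rangle$ extends to a formal moment system for
every $r$ and every principal $\gm^r$-bundle $P$.
\end{enumerate}
\end{prop}

For instance, if $X$ is irreducible and the bracket vanishes at one
smooth point, then every line bundle has a moment system, however large
$H^2(X,\calo_X)$ may be. At the other extreme, let $X$ be a symplectic
K3 or abelian surface. Then $\pi$ is an isomorphism, and
Theorem~\ref{main} says that $L$ has a moment system exactly when
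$L^2=0$.

\section{Proofs.}

\subsection{Local structure and gluing.}\label{gluing}

Given a moment system, let $I\subset\calo_\Y$ and $J\subset\calo_\X$ be
the ideals of $P$ and of $X$. By flatness,
$$
I^m/I^{m+1}=\calo_P\otimes\Sym^m\g,\qquad J^m/J^{m+1}=\Sym^m\g_P.
$$
Since $I$ is generated by the Lie algebra $\mu^*\g$, we have
$\{I^a,I^b\}\subset I^{a+b-1}$. Thus $J^2$ is a pronilpotent Lie
algebra. We write $*$ for the Campbell--Hausdorff product and
$\exp(J^m)$, $m\geq2$, for the group $\langle J^m,*\rangle$. For
$h\in J^2$, the derivation $H_h$ is $G$-invariant, kills $\mu^*\g$ and
raises the $I$-adic filtration. So $\exp H_h$ is an automorphism of the
moment system.

The {\em trivial} system is the completion of $X\times T^*G$ along
$P=X\times G$. The next lemma generalizes \cite[Lemma 2.3]{Ka}.

\begin{lemma}\label{triv}
Let $X=\Spec A$ and $P=X\times G$. Every moment system extending
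$\langle X,P\rangle$ is isomorphic to the trivial one. Each of its
automorphisms is $\exp H_h$ for a unique section $h$ of $J^2$.
\end{lemma}

\begin{proof}
Put $C=H^0(\X,\calo_\X)$. Choose a basis $e_i$ of $\g$, and let it act
on $k[G]$ by right-invariant vector fields. By a {\em frame} we mean an
equivariant map $\phi:\Y\to G$ extending the projection $P\to G$. A
frame exists because $G$ is smooth and $X$ is affine, and every other
frame is $\exp(u)\phi$, where $u=\sum u_ie_i$ and $u_i\in J$.

A frame identifies $\Y$ with $\X\times G$. Let $\nu_i\in J$ be the
restriction of $\mu^*e_i$ to $\X\times\{1\}$, so that $\gr_JC$ is the
polynomial algebra $A[\nu]$. As the bracket is invariant, there are
derivations $D_i$ of $C$ and elements $r_{ij}=-r_{ji}\in C$ such that
$$
\{c,f\}=\sum D_i(c)\,e_if,\qquad \{f,f'\}=\sum r_{ij}\,e_if\,e_jf'
$$
for $c\in C$ and $f,f'\in k[G]$. We have
$\mu^*\xi=\sum(\Ad_g\xi)_j\nu_j$, while $\xi$ acts as
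$\sum(\Ad_g\xi)_je_j$. So Definition~\ref{ms}~(i) gives
$D_i\nu_j\equiv\delta_{ij}\bmod J$, with equality if $r=0$. In
particular, $D_i$ induces $\partial_i=\partial/\partial\nu_i$ on
$\gr_JC$. If $u_i\in J^{m+1}$, $m\geq0$, then the passage to
$\exp(u)\phi$ replaces $f$ by $f+\sum u_ie_if$ modulo $I^{2m+2}$.
Therefore it replaces $r_{ij}$ by
\begin{equation}\label{change}
r_{ij}+D_ju_i-D_iu_j \mod J^{m+1}.
\end{equation}

Suppose that all $r_{ij}$ lie in $J^m$, and view their classes in
$J^m/J^{m+1}$ as a polynomial $2$-form in $\nu$ with coefficients in
$A$. This form is closed. For $m=0$ this is clear. For $m\geq1$ it
follows from the Jacobi identity for three elements of $k[G]$, which
gives $D_lr_{ij}+D_ir_{jl}+D_jr_{li}\in J^{2m}$. Hence the form is
exact, and by \eqref{change} we can move $r$ into $J^{m+1}$. In the
limit we get a frame with $r=0$.

For this frame $D_i\nu_j=\delta_{ij}$, and the Jacobi identity for $c$,
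$f$, $f'$ shows that the $D_i$ commute. By Taylor's formula,
$C=A'[[\nu]]$, where $A'=\bigcap\ker D_i$ maps isomorphically onto $A$.
Being the centralizer of $k[G]$ in $C$, the algebra $A'$ is closed under
the bracket. Being $G$-invariant, it commutes with $\mu^*\g$. The
remaining brackets are prescribed by $r=0$ and Definition~\ref{ms}, so
the system is trivial.

An automorphism takes this frame to another frame $\exp(u)\phi$ with
$r=0$. If $u_i\in J^{m+1}$, then by \eqref{change} the leading term of
$u$ is a closed $1$-form, so that $u_i\equiv D_ih\bmod J^{m+2}$ for some
$h\in J^{m+2}$. To this order, $\exp H_h$ has the same effect on the
frame. Dividing by it and passing to the limit, we get an automorphism
fixing $k[G]$ and $\mu^*\g$. It preserves $A'$, hence fixes it, and so
it is the identity. Finally, if $h\neq0$, then the leading term of $h$
has a non-zero differential, so $\exp H_h$ moves the frame.
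\end{proof}

Now let $\langle X,P\rangle$ be arbitrary. Choose an \'etale covering
by affine schemes $U_i$ over which $P$ is trivial, and take the trivial
system on each $U_i$. By Lemma~\ref{triv}, over $U_{ij}$ there is an
isomorphism $\psi_{ij}$ from the $j$-th system to the $i$-th one. We let
these isomorphisms act on functions, and we call $\psi$ a {\em gluing}.
Again by the lemma,
$$
\psi_{ij}\psi_{jk}\psi_{ik}^{-1}=\exp H_{c_{ijk}},\qquad
c_{ijk}\in J^2.
$$
By descent, a gluing with $c=0$ defines a moment system, and by the
lemma every moment system arises in this way.

Say that $\psi$ has {\em order $m-1$} if all $c_{ijk}$ lie in $J^m$.
The subgroup $\Sym^m\g_P$ of $\exp(J^2)/\exp(J^{m+1})$ is central, and
isomorphisms of moment systems induce the identity on it. So in this
case $c$ defines a $2$-cocycle, and a class
$$
o_m(\psi)\in H^2(X,\Sym^m\g_P).
$$
Multiplying $\psi_{ij}$ by $\exp H_{h_{ij}}$, $h_{ij}\in J^m$, changes
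this cocycle by the coboundary of $h$. Thus $\psi$ can be corrected in
this way to a gluing of order $m$ if and only if $o_m(\psi)=0$. Every
gluing has order $1$, and the class $o(P)=o_2(\psi)$ does not depend on
$\psi$.

\begin{proof}[Proof of Theorem~\ref{groups}]
In (i) all the classes $o_m$ vanish, and the successive corrections
converge to a gluing with $c=0$. In (ii), choose isomorphisms
$\varphi_i$ between the two systems over the $U_i$. If all
$\varphi_i\varphi_j^{-1}$ lie in $\exp(J^m)$, they define a $1$-cocycle
with values in $\Sym^m\g_P$. It is a coboundary, so we can correct the
$\varphi_i$ by elements of $\exp(J^m)$ and replace $m$ by $m+1$. In the
limit the $\varphi_i$ agree.
\end{proof}

\subsection{Tori.}\label{tori}

Let $G=\gm^r$. The functions on the trivial system are
$\calo_X[z_1^{\pm1},\dots,z_r^{\pm1}][[t]]$, where $t=(t_1,\dots,t_r)$
and $\{t_a,z_b\}=\delta_{ab}z_b$. For $h\in\calo_X[[t]]$ without
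constant term, the flow of $H_h$ is given by
\begin{equation}\label{flow}
c\mapsto\sum_{l\geq0}\frac{H_h^l(c)}{l!}\quad(c\in\calo_X[[t]]),\qquad
z_a\mapsto z_a\exp\sum_{l\geq0}
\frac{H_h^l(\partial h/\partial t_a)}{(l+1)!}.
\end{equation}
Over $\C$ this makes sense for any such holomorphic $h$. It takes $*$
to composition, as one sees from the action on $\log z_a$, which is
topologically nilpotent. If $h=\sum t_a\log g_a$ with invertible
regular functions $g_a$, then \eqref{flow} involves only the $g_a$ and
brackets of their logarithms. So it is algebraic, it is defined over
any $k$, and it takes $z_a$ to $g_az_a$ modulo $t$.

Choose a Zariski covering on which the $L_a$ have transition functions
$g_{a,ij}$. By Lemma~\ref{triv}, the gluings are exactly
\begin{equation}\label{explicit}
\psi_{ij}=\exp H_{a_{ij}},\qquad
a_{ij}=\Bigl(\sum_at_a\log g_{a,ij}\Bigr)*h_{ij},\qquad h_{ij}\in J^2.
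\end{equation}
Moreover,
\begin{equation}\label{defect}
a_{ij}*a_{jk}*(-a_{ik})=\sum_at_a(\delta\log g_a)_{ijk}+c_{ijk},
\end{equation}
where $\delta$ is the \v{C}ech differential. The first term on the
right is central and acts trivially. For $h=0$, the quadratic part of
the left-hand side is that of $\frac12\{a_{ij},a_{jk}\}$, and this
proves \eqref{first}. The same formulas show that moment systems pull
back along Poisson maps.

\subsection{Periods.}

In this subsection $X$ is a projective Poisson scheme over $\C$, with
the analytic topology. We refine coverings whenever needed. Let $R$ be
a local Artin $\C$-algebra with maximal ideal $\m$. Then
$\calo_X\otimes\m$ is a sheaf of nilpotent Lie algebras.

\begin{defn}
A {\em twisted cocycle} over $R$ is a cochain
$a_{ij}\in\calo_X(U_{ij})\otimes\m$ such that the functions
$b_{ijk}=a_{ij}*a_{jk}*(-a_{ik})$ are locally constant. They are then
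central and form a $2$-cocycle. Its class $B\in H^2(X,\C)\otimes\m$ is
the {\em period} of $a$.
\end{defn}

\begin{lemma}\label{complement}
If $X$ is admissible, there is a subspace $V\subset H^2(X,\C)$ which
maps isomorphically onto $H^2(X,\calo_X)$ and satisfies
$f^*V\subset H^{0,2}(\wt X)$.
\end{lemma}

\begin{proof}
Let $X_1$ be smooth and projective, with a surjection onto
$\wt X\times_X\wt X$. By \cite[Proposition 8.2.5]{D}, a class in
$H^2(\wt X,\C)$ comes from $H^2(X,\C)$ if and only if its two pullbacks
to $X_1$ agree. For $\gamma\in H^2(X,\calo_X)$, the class
$f^*\gamma\in H^{0,2}(\wt X)\subset H^2(\wt X,\C)$ has this property.
So it equals $f^*v(\gamma)$ for some $v(\gamma)\in H^2(X,\C)$, which we
may choose linearly in $\gamma$. By admissibility, the image of
$v(\gamma)$ in $H^2(X,\calo_X)$ is $\gamma$. Let $V$ be the image of $v$.
\end{proof}

\begin{lemma}\label{lift}
Let $V$ be as above, let $R'\to R$ be a surjection with kernel $K$, and
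let $a$ be a twisted cocycle over $R$. Let $B'\in H^2(X,\C)\otimes\m'$
be any lift of its period. Then $a$ lifts to a twisted cocycle over $R'$
with period in $B'+V\otimes K$.
\end{lemma}

\begin{proof}
By induction we may assume that $\m'K=0$. Lift $a$ to a cochain $a'$,
and lift $b$ to a locally constant cocycle $b'$ representing $B'$. Then
$a'_{ij}*a'_{jk}*(-a'_{ik})-b'_{ijk}$ is a cocycle with values in
$\calo_X\otimes K$. After we add to $b'$ a cocycle with a suitable class
in $V\otimes K$, it becomes a coboundary $\delta h$. Now $a'-h$ is the
required lift.
\end{proof}

\begin{prop}\label{relation}
Let $B$ be the period of a twisted cocycle, and let $Z$ be a component
of $\wt X$ of dimension $n\geq2$. Then for every holomorphic $2$-form
$\alpha$ on $Z$,
$$
n\int_Z\alpha\cdot(f^*B)^{n-1}=\pm\,\pi(\alpha)\int_Z(f^*B)^n.
$$
The sign depends only on how \v{C}ech cohomology is identified with de
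Rham cohomology.
\end{prop}

\begin{proof}
Let $\E^\bullet$ be the complex of smooth forms on $Z$, and put
$$
\mathcal A^\bullet=f^{-1}\calo_X\otimes_\C\E^\bullet\otimes_\C\m.
$$
This is a sheaf of nilpotent DG Lie algebras. The bracket comes from
$\calo_X$, and the differential $d$ acts on $\E^\bullet$ {\em only}. Let
$\ev:\mathcal A^\bullet\to\E^\bullet\otimes\m$ be the multiplication map
$h\otimes\eta\mapsto(f^*h)\eta$. It does not commute with $d$.

Choose smooth $\m$-valued functions $\lambda_{ij}$ on $f^{-1}(U_{ij})$
with $\delta\lambda=b$. Then
$\exp(a_{ij}\otimes1-1\otimes\lambda_{ij})$ is an honest cocycle with
values in $\exp\mathcal A^0$. This sheaf of groups has a finite central
series with fine quotients, so the cocycle has the form
$\gamma_i\gamma_j^{-1}$. The elements
$A_i=\gamma_i^{-1}d\gamma_i\in\mathcal A^1$ satisfy
$$
dA_i+\tfrac12[A_i,A_i]=0,\qquad A_j-A_i=1\otimes d\lambda_{ij}.
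$$
By the second equation, the forms $d(\ev A_i)$ glue to a closed
$\m$-valued $2$-form $\beta$ on $Z$, and $\beta$ represents $\pm f^*B$.
Write locally $A_i=\sum_ph_p\otimes\eta_p$, with $\m$-valued $1$-forms
$\eta_p$. By the first equation,
$$
\beta=\sum_pd(f^*h_p)\wedge\eta_p
-\frac12\sum_{p,q}f^*\{h_p,h_q\}\,\eta_p\wedge\eta_q.
$$
Restrict to the dense open subset of $Z$ on which $f$ is an open
embedding into $X_{\rm red}$, and take local holomorphic coordinates
$x_1,\dots,x_n$. With
$\theta_k=\sum_p(\partial f^*h_p/\partial x_k)\eta_p$ we get
$$
\beta=\sum_kdx_k\wedge\theta_k
-\sum_{k<l}\{x_k,x_l\}\,\theta_k\wedge\theta_l.
$$
Compute in the exterior algebra on the $2n$ symbols $dx_k$, $\theta_k$,
and put $\tau=\prod_kdx_k\wedge\theta_k$. A term of degree $2n$ must
contain every $dx_k$. Hence $\beta^n=n!\,\tau$, and
$$
dx_k\wedge dx_l\wedge\beta^{n-1}=(n-1)!\,\{x_k,x_l\}\,\tau.
$$
Thus $n\,\alpha\wedge\beta^{n-1}=\pi(\alpha)\beta^n$. Since
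$\pi(\alpha)$ is a constant, this identity holds on all of $Z$ by
continuity, and we may integrate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that $o_m(\psi)=0$ for every $m\geq3$ and every gluing $\psi$
of order $m-1$. The claim involves finitely many data, and it is not
affected by field extensions. So we may take $k=\C$ and, by GAGA,
compute in the analytic topology. For later use we also allow $m=2$ for
the moment.

Fix $V$ as in Lemma~\ref{complement}, and let $v\in V\otimes\Sym^m\g$
be the lift of $o_m(\psi)$. Choose an ample line bundle $L_0$ with
transition functions $g_{0,ij}$. For $0\leq a\leq r$, let
$\omega_a\in H^2(X,\C)$ be the class of $\delta\log g_a$, so that
$\omega_a=\pm2\pi\sqrt{-1}\,c_1(L_a)$. Consider the cochain $a$ of
\eqref{explicit} over $\C[t]/(t)^{m+1}$. In \eqref{defect}, the cocycle
$c$ is cohomologous to a locally constant cocycle of class $v$. So after
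a correction in degree $m$, the cochain $a$ becomes a twisted cocycle
with period $\sum t_a\omega_a+v$.

Introduce one more variable $s$. Adding $s\log g_{0,ij}$ to $a_{ij}$, we
get a twisted cocycle over $\C[s,t]/((t)^{m+1},s^2,st_1,\dots,st_r)$. By
Lemma~\ref{lift}, it lifts to $R=\C[s,t]/(s,t)^N$, where $N>m+\dim X$.
The period of the lift has the form
$$
B=\omega+\Phi,\qquad\omega=s\omega_0+\sum_{a\geq1}t_a\omega_a,\qquad
\Phi\in V\otimes\m^2,
$$
and the homogeneous component $\Phi_m(s,t)$ of degree $m$ satisfies
$\Phi_m(0,t)=v$.

Let $Z$ be a component of $\wt X$ of dimension $n\geq2$. On $Z$, the
class $\omega$ has type $(1,1)$ and $\Phi$ has type $(0,2)$. Keeping
only the terms of type $(n,n)$ in Proposition~\ref{relation}, we obtain
\begin{equation}\label{quadric}
n(n-1)\int_Z\alpha\cdot\Phi\cdot\omega^{n-2}
=\pm\,\pi(\alpha)\int_Z\omega^n.
\end{equation}
The right-hand side is homogeneous of degree $n$ in $(s,t)$. So for
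$m\geq3$, the polynomial $\int_Z\alpha\cdot\Phi_m\cdot\omega^{n-2}$
vanishes for every $\alpha$.

The class $f^*c_1(L_0)$ is represented by a semipositive form which is
positive on a dense open subset of $Z$. Hence
$\int_Z\alpha\cdot\overline\alpha\cdot\omega_0^{n-2}\neq0$ for
$\alpha\neq0$. It follows that $\omega^{n-2}$ defines a perfect pairing
between $H^{2,0}(Z)$ and $H^{0,2}(Z)$ for all $(s,t)\in\C^{r+1}$ close
to $(1,0)$. Therefore the polynomial $\Phi_m$ pulls back to zero on $Z$.
It also does so on components of dimension less than $2$, where
$H^{0,2}=0$. By admissibility $\Phi_m=0$. Thus $v=0$, and the claim is
proved.

By the claim, every gluing of order $2$ can be corrected by elements of
$\exp(J^3)$ to a moment system. With \eqref{first}, this proves (i).

If $H^1(X,\calo_X)=0$, the system is unique by Theorem~\ref{groups}.
Otherwise, take a gluing which defines a moment system, and multiply it
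by $\exp H_{t_1^2h_{ij}}$, where $h$ is a cocycle with a non-zero class
in $H^1(X,\calo_X)$. The result has order $2$, so it can be corrected by
elements of $\exp(J^3)$ to a second moment system. An isomorphism between
the two systems would be given over each $U_i$ by an element of
$\exp(J^2)$, and this would make $h$ a coboundary. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ample}]
By Theorem~\ref{main}, each condition asserts the vanishing of certain
classes, and we may take $k=\C$. Use the preceding proof with $m=2$. If
(i) holds, take $r=1$ and $L_1=L$, so that $\Phi_2(0,t)=0$. Setting
$s=0$ in the part of \eqref{quadric} of degree $n$, we get
$\pi(\alpha)\int_Zf^*c_1(L)^n=0$, whence (ii). If (ii) holds, the
right-hand side of \eqref{quadric} vanishes for every $P$. Then the
argument given for $m\geq3$ applies to $m=2$, and shows that $o(P)=0$.
This gives (iii), which contains (i).
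\end{proof}

\section{Counterexamples.}

From now on $k=\C$.

\subsection{Non-nilpotent groups.}

The obstruction will be the following Massey product.

\begin{lemma}\label{massey}
For every $w\geq1$, there are a smooth projective rational variety
$\Sigma$, a line bundle $N$ on $\Sigma$, $\db$-closed $(0,1)$-forms
$\alpha_1$, $\alpha_2$ with values in $N^w$, and a $(0,1)$-form $\beta$
with values in $N^{2w}$, such that $\db\beta=\alpha_1\wedge\alpha_2$ and
$$
[\alpha_1\wedge\beta]\notin
\sum_{l\in\mathbb Z}H^1(\Sigma,N^l)\cdot H^1(\Sigma,N^{3w-l}).
$$
\end{lemma}

\begin{proof}
Let $Q$ be the full flag variety of $SL_3$, and let $M_1$, $M_2$ be the
relative cotangent bundles of its two projections to $\PP^2$. By Bott's
theorem, $M_1M_2$ and $M_1^2$ have no cohomology, and $H^1(Q,M_i)$ is
spanned by the class of one form $\xi_i$. Thus
$\xi_1\wedge\xi_2=\db\gamma$ for some $\gamma$.

The form $\xi_1$ defines an extension
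$0\to M_1\to\mathcal V\to\calo_Q\to0$, which restricts to
$\calo(-1)^{\oplus2}$ on the fibers of the first projection. The bundle
$M_2$ has degree $1$ on these fibers. So $\Sym^2\mathcal V\otimes M_2$
restricts to $\calo(-1)^{\oplus3}$ and has no cohomology. Its Dolbeault
differential is
$$
(\eta_0,\eta_1,\eta_2)\mapsto
(\db\eta_0,\ \db\eta_1+2\xi_1\wedge\eta_0,\ \db\eta_2+\xi_1\wedge\eta_1).
$$
If we had $\xi_1\wedge\gamma=\db\eta$, then $(\xi_2,-2\gamma,2\eta)$
would be closed and not exact. Hence $[\xi_1\wedge\gamma]\neq0$ in
$H^2(Q,M_1^2M_2)$.

Let $\Sigma$ be the bundle of rank one quotients of
$\calo_Q\oplus M_1\oplus M_2$, and let $N=\calo(1)$. Then
$H^1(\Sigma,N^l)=0$ for $l<0$. For $l\geq0$ we have a decomposition
$$
H^\bullet(\Sigma,N^l)=
\bigoplus_{i,j\geq0,\ i+j\leq l}H^\bullet(Q,M_1^iM_2^j),
$$
compatible with products. Let $\alpha_1$, $\alpha_2$, $\beta$ be the
images of $\xi_1$, $\xi_2$, $\gamma$ under the corresponding maps
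$M_i\to N^w$ and $M_1M_2\to N^{2w}$. Then $[\alpha_1\wedge\beta]$ is a
non-zero element of the summand $(i,j)=(2,1)$. Products of classes of
degree $1$ have no component in this summand, because $H^1$ vanishes for
$\calo_Q$, $M_1M_2$ and $M_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter} (i)]
A connected group with a central maximal torus is nilpotent. So there
are a cocharacter of $G$ and a non-zero element $e\in\g$ of some weight
$w>0$ with respect to it. The element $e$ acts nilpotently in every
finite-dimensional representation of $G$. Take $\Sigma$ and $N$ from
Lemma~\ref{massey}. Let $X=\Sigma\times\PP^2$, with the bivector
$\partial_p\wedge\partial_q$, where $p$, $q$ are affine coordinates on
$\PP^2$. Let $\NN=N\boxtimes\calo(2)$. The cocharacter turns $\NN$ into
a $G$-bundle $P_0$ with $\g_{P_0}=\bigoplus_l\g_l\otimes\NN^l$, where
the $\g_l$ are the weight spaces.

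The commuting vector fields $\partial_p$, $\partial_q$ act on $\NN$, and
hence on the relative cotangent bundle $T^*(P_0/X)$. Adding
$\partial_p\wedge\partial_q$ to the fiberwise bracket and completing, we
get a moment system $\Y_0$ for $P_0$. Its invariant functions are
$\prod_m\Sym^m\g_{P_0}$. Their bracket is $[-,-]+\{-,-\}'$, where the
first term is $\calo_X$-linear, comes from the bracket of $\g$ and has
degree $-1$, and the second is given by $\partial_p\wedge\partial_q$.

Consider the Lie algebra $\mathfrak l=\NN^we\oplus J^2$. It is nilpotent
modulo each $J^m$, and it acts locally nilpotently on each
$\calo_{\Y_0}/I^m$. So $\exp\mathfrak l$ acts on $\Y_0$, and its
subgroup $\exp(J^2)$ consists of the elements which are the identity on
$P_0$. Let $a_{ij}$ be a cocycle representing
$$
a=p\,\alpha_1+q^2\alpha_2\in H^1(\Sigma,N^w)\otimes
H^0(\PP^2,\calo(2w))=H^1(X,\NN^w).
$$
Let $P$ be the twist of $P_0$ by the gauge transformations that the
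$\exp H_{a_{ij}e}$ induce on it. The maps $\exp H_{a_{ij}e}$ then form a
gluing for $P$. By the Campbell--Hausdorff formula, $o(P)$ is
represented by $\frac12\{a_{ij},a_{jk}\}'e^2$. So it is the image of
$\partial_pa\cdot\partial_qa=2q[\alpha_1\wedge\alpha_2]\in
H^2(X,\NN^{2w})$, and this class is zero.

Suppose that $P$ has a moment system, and restrict it to
$\Sigma\times\Aff^2$. By Lemma~\ref{triv}, it is obtained by regluing
$\Y_0$ along an affine covering $U_i\times\Aff^2$, by means of a cocycle
with values in $\exp\mathfrak l$ which lifts $ae$. Reduce this cocycle
modulo $J^4$, and view it as a cocycle on $\Sigma$ depending
polynomially on $p$, $q$. Write it as $\gamma_i\gamma_j^{-1}$, with
$\gamma_i$ smooth on $U_i$ and polynomial in $p$, $q$. The forms
$\gamma_i^{-1}\db\gamma_i$ glue to a $(0,1)$-form $A=A_1+A_2+A_3$ on
$\Sigma$, where $A_m$ takes values in $\Sym^m\g_{P_0}[p,q]$. Changing
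the $\gamma_i$, and the signs of the $\alpha_i$ if necessary, we may
assume that $A_1=(p\alpha_1+q^2\alpha_2)e$. The Maurer--Cartan equation
for $A$ gives
\begin{gather*}
\db A_2+[A_1,A_2]+2q\,\alpha_1\wedge\alpha_2\,e^2=0,\\
\db A_3+[A_1,A_3]+\tfrac12[A_2,A_2]
+\partial_pA_1\wedge\partial_qA_2-\partial_qA_1\wedge\partial_pA_2=0.
\end{gather*}
Evaluate at $p=q=0$, where $A_1=\partial_qA_1=0$. The first equation and
its $q$-derivative show that $A_2(0)$ and
$\eta=\partial_qA_2(0)+2\beta e^2$ are closed. The second equation then
shows that $2\,\alpha_1\wedge\beta\,e^3$ is cohomologous to
$$
\tfrac12[A_2(0),A_2(0)]+\alpha_1e\wedge\eta.
$$
Take the coefficient of $e^3$ in a weight basis of $\Sym^3\g$. We find
that $[\alpha_1\wedge\beta]$ is a sum of products of classes of degree
$1$, contrary to Lemma~\ref{massey}.
\end{proof}

\subsection{A normal threefold.}

\begin{proof}[Proof of Theorem~\ref{counter} (ii)]
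We construct a moment system on a smooth threefold $\wt X$, and a
contraction $\wt X\to X$ along which it descends to order $2$ but no
further.

Let $C$ be a smooth projective curve of genus $2$, and let
$\Delta\subset C\times C$ be the diagonal. Let $W\to C\times C$ be the
total space of ${\rm pr}_1^*\Omega^1_C(\Delta)$, completed by a section
at infinity $E$, and let $F\subset W$ be the preimage of $\Delta$. We
compute over an affine open subset $U$ of the first factor, with an
\'etale coordinate $x$, and we write points of the line bundle as
$y\,dx$. Let $x'$ be the same coordinate on the second factor, and put
$\xi=x-x'$ and $u=\xi y$. Then $x'$, $\xi$, $u$ are coordinates near
$F\setminus E$, and the residue $u$ identifies $F$ with
$\Delta\times\PP^1$. Take the bracket $\{y,x\}=1$ of $T^*C$, and let
functions on the second factor be central. Since $\{u,\xi\}=\xi$, this
bracket is regular on $W$, and it vanishes along $E$ and $F$.

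Let $r_1,\dots,r_5$ be the roots of $u^5=1$, and let $r_6,\dots,r_{10}$
be the roots of $u^5=2$. Put
$$
(b_i,c_i)=\begin{cases}(2,3),&i\leq5,\\(-1,6),&i>5,\end{cases}
\qquad r_i(t)=r_i-c_it.
$$
Near $t=0$, blow up $W\times\Aff^1$ along the ten disjoint subvarieties
of $F\times\Aff^1$ given by $u=r_i(t)$. The bracket, with $t$ central,
stays regular. Let $\wt\X$ be the completion at $t=0$, and let $\wt X$
be the special fiber. Denote the exceptional divisors by $E_i$, keep the
names $E$ and $F$ for the proper transforms, and put
$$
D=E+F,\qquad\LL=\calo\Bigl(5D+\sum c_iE_i\Bigr).
$$
For a point $x$ of the first factor, let $T_x\subset\wt X$ be the fiber
over $x$, and put $D_x=D\cap T_x$. This is a connected curve.

\smallskip
{\em Step 1: $\langle\wt\X,\LL\rangle$ is a moment system.} The vector
field $\partial_t$ of $W\times\Aff^1$ gives a rational Poisson vector
field $\Theta$ on the blow-up. The formula
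$\{h,s\}_\LL=\{h,s\}+\Theta(h)s$ makes the rational functions into a
Poisson module in which $\{t,s\}_\LL=s$. The subsheaf $\LL$ is a
submodule provided that $\Theta+H_{\log g}$ is regular, where $g$ is a
local equation of $5D+\sum c_iE_i$. It suffices to check this in
codimension $1$. Along $E$ and $F$, both terms are regular. At the
generic point of $E_i$, use the coordinates $x'$, $\xi$,
$\eta=(u-r_i(t))/\xi$ and $t$. Then $\{\eta,\xi\}=1$, and
$$
\Theta=\partial_t+c_i\xi^{-1}\partial_\eta=\partial_t-c_iH_{\log\xi},
$$
as required.

\smallskip
{\em Step 2: the contraction.} For $j\geq4$ and every $x\in C$ we have
$H^1(C,\calo((j-1)x))=0$. So there is a function $\phi_j$ on
$(U\times C)\setminus\Delta$ such that $\xi^j\phi_j$ is regular along
$\Delta$ and equals $1$ there. Put
$$
\sigma_1=y^5-\phi_5,\qquad\sigma_2=y^5-2\phi_5.
$$
The function $\xi^5\sigma_l$ restricts to $u^5-l$ on $F$. Hence in a
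neighborhood of $D$ in $\wt X$, the divisor of $\sigma_l$ is $-5D$, minus
$4E_i$ for each $i$ with $r_i^5=l$, minus $5E_i$ for each of the other
$i$.

Let $D'=10D+9\sum E_i$. Over $U$, the sections $\sigma_1\sigma_2$,
$\phi_9$ and $1$ of $\calo(D')$ have no zeros on $D$, on
$\bigcup E_i\setminus D$, and outside the support of $D'$, respectively.
So $D'$ is relatively base point free over $C$, and it is trivial on
each $D_x$. It is positive on every other curve in $T_x$: it has degree
$1$ on $E_i\cap T_x$, and the complement of its support in $T_x$ is
affine. The Stein factorization gives a map $f:\wt X\to X$ onto a normal
projective threefold, whose fibers are points and the curves $D_x$.
Since $\calo_X=f_*\calo_{\wt X}$, both $X$ and $f$ are Poisson. The
function $\sigma_1^2/\sigma_2$ generates $\LL/t\LL$ near $D$. Therefore
$\LL/t\LL=f^*L$ for a line bundle $L$ on $X$.

\smallskip
{\em Step 3: $\{L,L\}=0$.} Work modulo $t^2$, and put
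$$
s=\frac{\sigma_1^2}{\sigma_2}
\Bigl(1-30t\,\frac{\phi_6y^4}{\sigma_1\sigma_2}\Bigr).
$$
Then
$$
\xi^5s|_F=\frac{((u+3t)^5-1)^2}{(u+6t)^5-2}=\prod_i(u-r_i(t))^{b_i}.
$$
We claim that $s$ generates $\LL/t^2\LL$ near $D$. This is clear away
from the $E_i$. Near the $i$-th center in $W$, let $\zeta$ be whichever
of $\xi^5\sigma_1$, $\xi^5\sigma_2$ vanishes there. Up to a unit,
$\xi^5s$ equals
$\zeta^{b_i}(1+t\rho/\zeta)=(\zeta+t\rho/b_i)^{b_i}$ with $\rho$ regular.
By the displayed formula, the restriction of $\zeta+t\rho/b_i$ to $F$ is
a unit multiple of $u-r_i(t)$. So this function and $\xi$ generate the
ideal of the center, and on the blow-up it is an equation of $E_i$ near
$F$. Thus the divisor of $s$ there is $-5(F+E_i)+b_iE_i=-5F-c_iE_i$, as
claimed.

Consequently, $X$ has an affine covering $\{U_j\}$ such that
$\LL/t^2\LL$ has a generator $s_j$ on each $f^{-1}(U_j)$. By
\eqref{flow}, the automorphism $\exp H_{t^2h}$ of the trivial system
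multiplies $z$ by $1+2th$ modulo $t^2$. So by Lemma~\ref{triv}, locally
on $f^{-1}(U_j)$ there is a trivialization of our system with
$z\equiv s_j\bmod t^2$, and it is unique modulo $\exp(J^3)$. Modulo
$\exp(J^3)$, the transition maps therefore have the form
\eqref{explicit}, with coefficients that are regular on all of
$f^{-1}(U_{jk})$. These coefficients come from $U_{jk}$, and they define
a gluing of order $2$ for $\langle X,L\rangle$. By \eqref{first},
$\{L,L\}=0$.

\smallskip
{\em Step 4: $\langle X,L\rangle$ has no moment system.} Suppose that it
has one. Its pullback to $\wt X$ is a moment system whose line bundle is
trivial near each $D_x$. Compare the gluing of this pullback with that of
$\langle\wt\X,\LL\rangle$, order by order, in the analytic topology. At
each order they differ by a class in $H^1(\wt X,\calo_{\wt X})$, and by
Hodge theory this class comes from $H^1(\wt X,\C)$. So modulo
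$\exp(J^4)$, and after a change of the local trivializations, the two
gluings differ by a locally constant cocycle $h_{ij}(t)$. By
\eqref{flow}, such a cocycle leaves $\wt\X$ unchanged and tensors $\LL$
with a local system $\Lambda$ of rank one. Thus over $R=\C[t]/t^3$, the
bundle $\LL\otimes\Lambda$ is trivial near $D_x$.

Fix a point $x$ which is not a Weierstrass point, and restrict to the
fiber over $x$. There $\Lambda$ is pulled back from the second factor
$C$, and $E$ is a section over this factor. Near $E$, the bundle $\LL$
is generated by $y^5$. Hence $\Lambda$ is holomorphically trivial on
$E$, and therefore on the whole fiber. So $\LL$ itself has a generator
$s$ near $D_x$, over $R$. Expand it along $E$:
$$
s/y^5=\sum_{j\geq0}\kappa_jy^{-j}=\sum_{j\geq0}\xi^j\kappa_ju^{-j},
\qquad\kappa_j\in H^0(C,\calo(jx))\otimes R.
$$
By the choice of $x$, the functions $\kappa_0$, $\kappa_1$, $\kappa_2$
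are constant. So the restriction of $s/y^5$ to $F$ is
$\kappa_0+O(u^{-3})$. On the other hand, $s$ generates $\LL$ along
$F\cap T_x\cong\PP^1$, so this restriction equals
$\prod_i(1-r_i(t)/u)^{b_i}$ times a unit of $R$. Taking logarithms and
comparing the coefficients of $u^{-2}$, we get $\sum b_ir_i(t)^2=0$ in
$R$. But
$$
\sum_ib_ir_i(t)^2=t^2\sum_ib_ic_i^2=-90\,t^2\neq0.
$$
This contradiction finishes the proof.
\end{proof}

\end{document}
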